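\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\obl}{obl}

\title{Online Discrepancy of Sparse Vectors against an Oblivious Adversary:\\ Below the Square Root}
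\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online balancing of $T$ vectors in $\{-1,0,1\}^n$, each with at most $s$ nonzero entries, that are fixed in advance by an oblivious adversary. This includes the online Beck--Fiala problem for set systems of degree $s$. For fixed $s\ge3$, the best known bound on the prefix discrepancy in terms of $T$ has been $O(\sqrt{\log T})$.

\smallskip
We show that the optimal order is $(\log T)^{\alpha_s}$, where $\alpha_s=(2^{s-1}-1)/(2^s-1)<1/2$, in two regimes. The first consists of \emph{all} inputs, at horizons $(\log n)^{3/2}\le\log T\le n^2$. The second consists of the inputs, in \emph{arbitrary} dimension, in which no two coordinates share more than $\exp((\log T)^{2/3})$ arrivals. More generally, one algorithm achieves $o(\sqrt{\log T})$ whenever the dimension or the largest number of shared arrivals is $T^{o(1)}$. The case in which both are polynomial in $T$ remains open. As consequences, the optimal order against an adaptive adversary is $T^{\alpha_s}$ in all large dimensions, and Wengiel's square-root conjecture for random inputs is false.

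\smallskip
The proof dominates the signed sum by a non-Gaussian reference law, built from rare marks and chains of marked coordinates, that moves with the input. A linear cancellation scheme removes the dependence on the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

An online balancing algorithm receives vectors $v_1,\dots,v_T\in\R^n$ in sequence and attaches an irrevocable sign $x_t\in\{\pm1\}$ to each of them before it sees the next. Its performance is measured by the \emph{prefix discrepancy}
\[
D_T\coloneqq\max_{t\le T}\norm{S_t}_\infty,\qquad S_t\coloneqq\sum_{u=1}^tx_uv_u .
\]
The problem originates in the games of Spencer \cite{Spe77} and B\'ar\'any \cite{Bar79}, where the adversary is \emph{adaptive} and sees the earlier signs. An \emph{oblivious} adversary must commit to the whole sequence first. Against it, Kulkarni, Reis and Rothvoss \cite{KRR24} obtained $D_T=O(\sqrt{\log T})$ for vectors of bounded Euclidean norm, and they showed that this cannot be improved even in the plane.

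\paragraph{Sparse sign vectors.}
That lower bound uses finer and finer real directions, which combinatorial inputs do not offer. Suppose that every vector has at most $s$ nonzero entries, all in $\{\pm1\}$. The main example is the setting of Beck and Fiala \cite{BF81}: the elements of a set system arrive online, and each lies in at most $s$ sets. For the edge vectors $e_i-e_j$, Lei \cite{Lei26} recently proved that the optimal order is $(\log T)^{1/3}$, as conjectured in \cite{KRR24}.

\paragraph{Is the square root the truth for $s\ge3$?}
Wengiel \cite{Wen26} studied independent arrivals with uniformly random supports. For fixed $s\ge3$ and $n\le T\le e^{cn}$, the optimal prefix discrepancy was located, up to an additive $\log\log n$, between the orders $(\log T/\log n)^{\alpha_s}$ and $(\log T/\log n)^{1/2}$, where
\[
\alpha_s\coloneqq\frac{2^{s-1}-1}{2^s-1},\qquad\text{so that}\qquad\alpha_2=\tfrac13,\quad\alpha_3=\tfrac37,\quad\alpha_4=\tfrac7{15}.
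\]
The upper exponent was conjectured to be correct. If so, edges would be an exception, and three nonzero entries would be as hard as real vectors, even for random arrivals.

\paragraph{Our answer.}
At long horizons the correct exponent is $\alpha_s$, and no randomness of the input is needed to attain it. It is also correct at all horizons and in all dimensions for set systems with moderate pairwise intersections.

\subsection{Main results}

An \emph{input} is a sequence $v_1,\dots,v_T\in\{-1,0,1\}^n$ with $|\supp v_t|\le s$. An arrival \emph{touches} the coordinates in its support. The \emph{codegree} of an input is the largest number of arrivals that touch two given distinct coordinates; for a set system, it is the largest intersection of two sets. The following parameter covers small dimension and small codegree at once.

\begin{definition}[Congestion]
Let $B\ge2$ be an integer. An arrival is \emph{$B$-heavy} if some two of its coordinates have been touched together by at least $B$ earlier arrivals. The input is \emph{$B$-tame} if, for every coordinate $i$, the $B$-heavy arrivals that touch $i$ touch at most $B$ coordinates in total. The \emph{congestion} $\Delta$ is the least $B\ge2$ for which the input is $B$-tame.
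\end{definition}

A $B$-tame input is $B'$-tame for all $B'\ge B$, and so are its prefixes. Moreover,
\begin{equation}\label{eq:congestion}
\Delta\le\max\big\{2,\ \min\{n,\ \text{codegree},\ T\}\big\}.
\end{equation}

\begin{theorem}[Prefix discrepancy]\label{thm:main}
Fix $s\ge2$.
\begin{enumerate}[label=(\alph*)]
\item\emph{Upper bound.} There is $C_s$ with the following property. For all $n,T\ge1$ and $0<\delta<1$, put $L\coloneqq\log(2T/\delta)$. There is a randomized online algorithm, depending only on $n,s,T,\delta$, that satisfies on every input, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
D_T\le C_s\bigg(L^{\alpha_s}+\sqrt L\,\Big(\frac{\log\Delta}{L}\Big)^{2^{1-s}}\bigg),
\end{equation}
where $\Delta$ is the congestion of the input.
\item\emph{Lower bound.} There are $c_s>0$ and $T_s$ such that, for $T\ge T_s$ and $n\ge\sqrt{\log T}$, every online algorithm has an input with entries in $\{0,1\}$ on which $D_T\ge c_s(\log T)^{\alpha_s}$ with probability at least $1-\exp(-T^{1/3})$. If $n\ge T$, this input can be chosen with codegree at most $\log T$.
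\end{enumerate}
\end{theorem}

The new part is (a). Part (b) is a short consequence of the forcing strategy of \cite{Wen26}. The right side of \eqref{eq:main} is always $O_s(\sqrt L)$, and it is $O_s(L^{\alpha_s})$ when $\log\Delta\le L^{2/3}$. Write $\obl(n,s,T)$ for the infimum over online algorithms of the largest value of $\E D_T$ over inputs.

\begin{corollary}[Optimal order]\label{cor:optimal}
Fix $s\ge2$.
\begin{enumerate}[label=(\alph*)]
\item\emph{Long horizons.} Uniformly for $n\ge3$ and $(\log n)^{3/2}\le\log T\le n^2$,
\[
\obl(n,s,T)\asymp_s(\log T)^{\alpha_s}.
\]
\item\emph{Moderate intersections.} The same order is optimal for inputs of codegree at most $\exp((\log T)^{2/3})$. The upper bound holds in every dimension, and the lower bound for $n\ge T$.
\item\emph{Subpolynomial congestion.} If the dimension or the codegree is $T^{o(1)}$, then $\E D_T=o(\sqrt{\log T})$ is achievable.
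\end{enumerate}
\end{corollary}

Two further consequences concern the other standard adversaries.

\begin{corollary}[Adaptive and random arrivals]\label{cor:other}
Fix $s\ge2$.
\begin{enumerate}[label=(\alph*)]
\item In every dimension, a deterministic algorithm that knows $T$ keeps $D_T=O_s(T^{\alpha_s})$ against an adaptive adversary. This order is optimal for $n\ge T$.
\item For $n\ge3$ and $\log T\ge(\log n)^{3/2}$, the optimal expected prefix discrepancy in both random models of \cite{Wen26} is $O_s((\log T)^{\alpha_s})$.
\end{enumerate}
\end{corollary}

Part (a) gives a negative answer to the question on quadratic forcing in \cite[Section~9]{Wen26}, for every fixed number of nonzero entries. Part (b) refutes the square-root conjecture stated there for every $s\ge3$: at $T=\lfloor e^n\rfloor$ the discrepancy is $O_s(n^{\alpha_s})$, whereas the conjecture predicts the order $\sqrt{n/\log n}$.

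\paragraph{What is not proved.}
For inputs of congestion $T^{\Omega(1)}$, the bound \eqref{eq:main} is no better than the known $O(\sqrt{\log T})$. Our algorithm comes from the minimax theorem and is not claimed to be efficient. We do not optimize the dependence on $s$.

\subsection{Comparison with previous work}

Table~\ref{tab:comparison} lists the closest guarantees.

\begin{table}[ht]
\centering
\caption{Upper bounds on the prefix discrepancy, for fixed $s$.}\label{tab:comparison}
\smallskip
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.27\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.31\textwidth}@{}}
\toprule
\textbf{Work}&\textbf{Input}&\textbf{Guarantee}\\
\midrule
Kulkarni--Reis--Rothvoss \cite{KRR24}; Aden-Ali \cite{AA26}&Bounded Euclidean norm; oblivious&$O(\sqrt{\log T})$\\
Bansal--Prabhu--Singla--Sundaram \cite{BPSS26}&Edges; adaptive&$O(T^{1/3})$\\
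Lei \cite{Lei26}&Edges; oblivious&$O((\log T)^{1/3})$\\
Wengiel \cite{Wen26}&Uniformly random supports, $s\ge3$, $n\le T\le e^{cn}$&$O(\log\log n+\sqrt{\log T/\log n})$\\
This paper&Sparse sign vectors with $\log\Delta\le(\log T)^{2/3}$; oblivious&$O((\log T)^{\alpha_s})$\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Oblivious balancing.}
The self-balancing walk \cite{ALS21} gave the first logarithmic bound for general vectors, and \cite{KRR24,AA26} keep the signed sum subgaussian. Altschuler and Tikhomirov \cite{AT26} replaced the Gaussian by a compactly supported product law and obtained $O(\sqrt s)$ for $s$ slightly larger than $\log T$. To our knowledge, the only earlier worst-case bounds below $\sqrt{\log T}$ for fixed $s\ge3$ depend polynomially on $n$, as does the bound $O(n^{s-1})$ of the parity rule \cite{Bar79,Wen26}.

\paragraph{Edges.}
For edges, Lei's theorem has no congestion term and is stronger than ours. His proof combines Gaussian domination with an almost greedy rule. For $s\ge3$, quadratic Greedy can be driven to height $H$ within $O(H^2)$ arrivals \cite[Appendix~B]{Wen26}, so we take a different route.

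\paragraph{Borrowed ideas.}
Our one-step operator is the functional form of Banaszczyk's transform \cite{Ban98} used by Lei \cite[Section~5]{Lei26}, and Lemma~\ref{lem:step} follows his comparison of loss and gain. We apply it to non-Gaussian laws and use its slack to move them. Running Banaszczyk's argument over all possible futures is due to \cite{KRR24}, and a minimax step of a similar kind appears in \cite{DGLN}. Non-Gaussian laws that are stable under shifts are also central to the proof of the Koml\'os conjecture \cite{GFL26}. The lower bound guesses the algorithm's signs, as in \cite{AAN98}. The new ingredients are the reference law of Section~\ref{sec:local} and the cancellation scheme of Section~\ref{sec:codegree}.

\subsection{Organization}
Section~\ref{sec:overview} describes the ideas, and Section~\ref{sec:prelim} turns reference laws into algorithms. Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:local} and~\ref{sec:codegree} prove the upper bound. Section~\ref{sec:cor} derives the corollaries, and Section~\ref{sec:open} lists open questions.

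\section{Technical overview}\label{sec:overview}

\subsection{Reference laws}
We do not describe the algorithm directly. Instead we attach to each input prefix a random vector, the \emph{reference}, and show that some algorithm does at least as well as the reference. The only requirement is that the reference be \emph{spread} along the current arrival $v_t$: on almost every line parallel to $v_t$, no point carries more than a fifth of the mass. Between two arrivals we may add centered noise to the reference. At an arrival we may also shift each line by up to $v_t/2$ in either direction.

\subsection{Marks and chains}
A Gaussian is spread in every direction, but it has Gaussian tails. If we truncate its coordinates at height about $R$, spreadness fails on the lines through the corners of the box. A bounded variable along $v_t$ repairs this, but we cannot afford one for every arrival. We therefore give coordinates rare independent \emph{marks}, and we create variables only for \emph{chains}, which are ordered tuples of marked coordinates. A configuration that comes close to a corner without the appropriate mark is far less likely than one that has the mark and represents the same point. Hence it can be ignored.

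The exponent comes from the following count. A mark of level $k$ has probability $e^{-\Theta(\tau_kR)}$. So, up to probability $e^{-L}$, a neighborhood of moderate size contains at most $m_k\approx L/(\tau_kR)$ such marks. A chain of length $k$ needs a variable of range about $\tau_k$, and a coordinate lies in about $m_1\cdots m_{k-1}$ marked chains of that length. Requiring $\tau_km_1\cdots m_{k-1}\approx R$ for every $k$ gives $m_{k+1}\approx m_k^2$. The last level needs $\tau_s\ge1$. With $m\coloneqq m_1$, this yields $R\approx m^{2^{s-1}-1}$ and $L\approx m^{2^s-1}$, that is, $R\approx L^{\alpha_s}$.

\subsection{Blocks and generations}
If the codegree is small, a coordinate may still have as many as $T$ neighbors. We cut its arrivals into blocks and treat each block as a separate coordinate, which makes all neighborhoods small. The value left by a block is cancelled during the next block by tiny shifts of the reference. These shifts spill onto other coordinates, but they are diluted over many of them. The spill is cancelled in longer blocks, and so on. Each generation loses a factor $s$. There are only $O(L^{1/3})$ generations, and the first one gains a factor $e^{L^{2/3}}$, which pays for all of them.

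\section{Preliminaries}\label{sec:prelim}

\subsection{Model and conventions}
A deterministic online algorithm maps each prefix $v_1,\dots,v_t$ to a sign $x_t$. A randomized one is a probability distribution on these finitely many maps. Inputs may contain zero vectors. Logarithms are natural, and $C_s$ denotes constants that depend only on $s$ and may change from line to line.

A function $\phi:\R^n\to[0,\infty)$ is \emph{admissible} if it is convex, tends to infinity at infinity, and is $T$-Lipschitz for $\norm\cdot_\infty$. For a finite set $I$, a random vector $Z\in\Z^I$ is \emph{$\eta$-spread along} a nonzero $w\in\Z^I$ if
\begin{equation}\label{eq:spread}
\sum_{z\in\Z^I}\Big(\P(Z=z)-\tfrac15\,\P(Z\in z+\Z w)\Big)_+\le\eta .
\end{equation}

\subsection{A one-step inequality}
For admissible $\phi$ and $\norm v_\infty\le1$, put
\[
\Psi_v\phi(y)\coloneqq\max\Big\{\min_{|h|\le1}\phi(y+hv),\ \min_{h\in\R}\max\{\phi(y+hv),\phi(y+(h+2)v)\}\Big\}.
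\]
In particular, $\Psi_0\phi=\phi$.

\begin{lemma}[Convex majorant]\label{lem:majorant}
The function $\Psi_v\phi$ is admissible, and its Lipschitz constant is at most that of $\phi$. Moreover, $|\Psi_v\phi-\phi|\le2T$ and $\min\{\phi(y+v),\phi(y-v)\}\le\Psi_v\phi(y)$ for all $y$.
\end{lemma}

\begin{proof}
Each of the two terms is a partial minimum of a jointly convex function, and an infimum of functions with the Lipschitz constant of $\phi$. The first term is within $T$ of $\phi(y)$, and the second is at most $\phi(y)+2T$. Finally, $\{h:\phi(y+hv)\le\Psi_v\phi(y)\}$ is a closed interval of length at least two that meets $[-1,1]$. It therefore contains $1$ or $-1$.
\end{proof}

\begin{lemma}[One step]\label{lem:step}
Let $Z\in\Z^I$ be finitely supported and $\eta$-spread along $w$, and put $Y\coloneqq4Z$. Let $\Pi:\R^I\to\R^n$ and $\theta:\R^I\to\R$ be linear, with $\theta(w)=0$ and $\Pi w=v$, where $0<\norm v_\infty\le1$. Then every admissible $\phi$ satisfies
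\[
\E\,\Psi_v\phi(\Pi Y)\le\E\,\phi\big(\Pi Y+\theta(Y)v\big)+3T\eta+5T\,\E\big[|\theta(Y)|\,\mathbf 1\{|\theta(Y)|>\tfrac12\}\big].
\]
\end{lemma}

\begin{proof}
Fix a coset $z+\Z w$. On it, $\theta(Y)$ takes a constant value $\theta$, and $\Pi Y=4\Pi z+hv$ with $h\in4\Z$. Put $f(h)\coloneqq\phi(4\Pi z+hv)$ and $F(h)\coloneqq\Psi_v\phi(4\Pi z+hv)$ for $h\in\R$. If $|\theta|>\frac12$, then $F(h)-f(h+\theta)\le2T+T|\theta|\le5T|\theta|$, which gives the last term.

Let $|\theta|\le\frac12$. Since $f$ is convex and tends to infinity, there is $a$ with $f(a)=f(a+2)\eqqcolon\nu$. Then $f\le\nu$ on $[a,a+2]$ and $f\ge\nu$ elsewhere, so the second term in the definition of $\Psi_v\phi$ equals $\nu$. Put $\gamma\coloneqq\nu-\min f\in[0,2T]$. The slopes of $f$ are at least $\gamma/2$ to the right of $a+2$, and at most $-\gamma/2$ to the left of $a$. Hence
\[
F(h)=
\begin{cases}
f(h-1)\le f(h+\theta)-\gamma/4,&h\ge a+3,\\
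f(h+1)\le f(h+\theta)-\gamma/4,&h\le a-1,\\
\nu\le f(h+\theta)+\gamma,&a-1<h<a+3.
\end{cases}
\]
The last interval contains at most one point of $4\Z$. Let $p$ be the probability of the corresponding value of $Z$, or zero if there is none, and let $q$ be the probability of the coset. The coset contributes at most
\[
\gamma p-\tfrac\gamma4(q-p)=\tfrac54\gamma\big(p-\tfrac q5\big)\le3T\big(p-\tfrac q5\big)_+
\]
to the difference of the two expectations. Summing over the cosets and using \eqref{eq:spread} completes the proof.
\end{proof}

\subsection{From reference laws to algorithms}

\begin{proposition}[Transfer]\label{prop:transfer}
Let $\mathcal C$ be a set of inputs of length $T$, and let $H,\varepsilon\ge0$. Suppose that every prefix $v_1,\dots,v_t$ of an input in $\mathcal C$ is assigned a finitely supported random vector $W_t\in\R^n$, whose law depends only on that prefix, with $W_0=0$. Suppose that, for $1\le t\le T$ and all admissible $\phi$,
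\begin{equation}\label{eq:transfer}
\E\,\Psi_{v_t}\phi(W_{t-1})\le\E\,\phi(W_t)+\varepsilon,\qquad\E\big(\norm{W_t}_\infty-H\big)_+\le\varepsilon .
\end{equation}
Then some randomized online algorithm satisfies $\P(D_T\ge H+1)\le2T\varepsilon$ on every input in $\mathcal C$.
\end{proposition}

\begin{proof}
Put $\Phi(y)\coloneqq(\norm y_\infty-H)_+$. It suffices to achieve $\E\sum_t\Phi(S_t)\le2T\varepsilon$ on every input in $\mathcal C$. By von Neumann's minimax theorem, it is enough to find, for each distribution on $\mathcal C$, a deterministic algorithm that achieves this bound on average.

Fix the distribution. For prefixes of positive probability, define functions $\phi_t$, depending on $v_1,\dots,v_t$, by
\[
\phi_T\coloneqq\Phi,\qquad\phi_{t-1}\coloneqq\Phi+\E\big[\Psi_{v_t}\phi_t\bigm|v_1,\dots,v_{t-1}\big].
\]
By Lemma~\ref{lem:majorant}, $\phi_t$ is $(T-t+1)$-Lipschitz, and it is admissible for $t\ge1$. Let $x_t$ be a sign that minimizes $\phi_t(S_{t-1}+x_tv_t)$. Lemma~\ref{lem:majorant} gives $\E\phi_t(S_t)\le\E\phi_{t-1}(S_{t-1})-\E\Phi(S_{t-1})$. Summing over $t$ yields $\E\sum_t\Phi(S_t)\le\phi_0(0)$.

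On the other hand, we may apply \eqref{eq:transfer} for each prefix and average. This gives
\[
\E\phi_{t-1}(W_{t-1})\le\E\Phi(W_{t-1})+\E\phi_t(W_t)+\varepsilon.
\]
Since $W_0=0$ and $\Phi(0)=0$, it follows that $\phi_0(0)\le\sum_{t=1}^T\E\Phi(W_t)+T\varepsilon\le2T\varepsilon$.
\end{proof}

\section{A universal lower bound}\label{sec:lower}

We use the following result. It combines the lemma on forcing from emptiness with the two propositions on mixed radices in \cite[Sections~4.1--4.2]{Wen26}, for $k=s-1$.

\begin{theorem}[{\cite{Wen26}}]\label{thm:forcing}
Let $s\ge2$, and let $H\ge2^s$ be an integer. There are integers $q\le8sH$ and $J\le481H^{1/\alpha_s}$ and a map $f:\{-H,\dots,H\}^q\to\{-1,0,1\}^q$, whose values have at most $s$ nonzero entries, with the following property. For every starting point and every choice of signs, the sequence $z_{j+1}=z_j\pm f(z_j)$ leaves $\{-H,\dots,H\}^q$ within $J$ steps.
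\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $H\coloneqq\lfloor c(\log T)^{\alpha_s}\rfloor$. For small $c=c(s)$ and large $T$ we have $H\ge2^s$, $2q\le\sqrt{\log T}$ and $(2H+1)^q2^J\le\sqrt T$. We track the vector $z(i)\coloneqq S(2i-1)-S(2i)$, $i\le q$. A request $u\in\{-1,0,1\}^q$ is presented as the indicator vector of
\[
\{2i-1:u(i)=1\}\cup\{2i:u(i)=-1\},
\]
so that the sign $x$ changes $z$ by $xu$.

Divide time into rounds of length $\lfloor\log T\rfloor\ge J$. For each round, guess a starting point in the cube and $J$ signs, uniformly and independently. Present the requests of $f$ along the guessed trajectory until it exits, and fill the remaining time with zero vectors.

Fix the algorithm's random bits and the earlier rounds, and suppose that $z$ is in the cube. At least one guess agrees with the play of $f$ against the algorithm from this point. So, with probability at least $T^{-1/2}$, the vector $z$ leaves the cube during the round, and then $D_T>H/2$. The probability that this never happens is at most $\exp(-\lfloor T/\log T\rfloor T^{-1/2})\le\exp(-T^{1/3})$. By averaging, some fixed input satisfies the same bound over the algorithm's random bits.

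If $n\ge T$, use $2q$ new coordinates in each round. Then the codegree is at most $J\le\log T$.
\end{proof}

\section{Upper bounds for small neighborhoods}\label{sec:local}

\subsection{Parameters}

In this section and the next, we put $\beta\coloneqq1/(800s)$ and use three constants $A_0$, $A$, $L_0$. They depend only on $s$ and are chosen sufficiently large in this order. The numbers $L$ and $\ell$ are free parameters with
\[
L\ge L_0,\qquad T\le e^L,\qquad\ell_0\le\ell\le L,\qquad\text{where}\quad\ell_0\coloneqq L^{1-2^{s-2}/(2^s-1)}\ge L^{2/3}.
\]
Put
\[
\mu\coloneqq(L/\ell)^{2^{2-s}},\qquad\rho(\ell)\coloneqq\sqrt{L/\mu}=\sqrt L\,(\ell/L)^{2^{1-s}},\qquad m\coloneqq\lceil\mu\rceil,\qquad R\coloneqq\lceil A\rho(\ell)\rceil .
\]
Then $1\le\mu\le L^{1/(2^s-1)}$ and $\rho(\ell_0)=L^{\alpha_s}$. Define
\[
m_0\coloneqq m,\qquad m_k\coloneqq m^{2^{k-1}}\quad(1\le k\le s),\qquad\tau_k\coloneqq\frac{mR}{m_k}\quad(0\le k\le s).
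\]
Thus $m_k=m_0m_1\cdots m_{k-1}$ for $k\ge1$. If $A$ is large enough, then
\begin{equation}\label{eq:parameters}
R=\tau_0=\tau_1\ge\dots\ge\tau_s\ge A_0,\qquad m_k\tau_kR\ge A_0L,\qquad\tau_kR\ge A_0\ell\quad(k<s).
\end{equation}
Indeed, $m\le2\mu$ and $L\mu\ge\mu^{2^s}$ give $\tau_s\ge A\sqrt{L\mu}/(2\mu)^{2^{s-1}}\ge A\,2^{-2^{s-1}}$. Next, $m_k\tau_kR=mR^2\ge A^2L$. Finally, for $k<s$ we have $\tau_kR\ge A^2L/(2\mu)^{2^{s-2}}=A^2\,2^{-2^{s-2}}\ell$.

\subsection{The reference law}

Let $I$ be a finite set, and let $\cH$ be a set of at most $T$ nonzero vectors in $\{-1,0,1\}^I$, each with at most $s$ nonzero entries. The \emph{neighborhood} $N(i)$ is the union of the supports of the vectors of $\cH$ that touch $i$. We assume that
\begin{equation}\label{eq:neighborhood}
|N(i)|\le e^{6\ell}\qquad\text{for all }i\in I.
\end{equation}
A \emph{chain} of length $k$, $1\le k\le s$, is a sequence $c=((i_0,\sigma_0),\dots,(i_{k-1},\sigma_{k-1}))$ with distinct coordinates $i_j$ and signs $\sigma_j$, such that some $v\in\cH$ has $v(i_j)=\sigma_j$ for all $j$. Its \emph{direction} is $u_c\coloneqq\sum_j\sigma_je_{i_j}$. A chain that arises from several vectors is counted only once.

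\begin{definition}[Reference law]
For every coordinate $i$ touched by $\cH$ and every \emph{level} $0\le k<s$, draw an independent \emph{mark} $M_{i,k}\in\{0,1\}$ with
\[
\P(M_{i,k}=1)=\epsilon_k\coloneqq e^{-\beta\tau_kR/2}.
\]
A chain is \emph{active} if $M_{i_j,j}=1$ for all its positions $j$. Given the marks, draw the following integer variables independently.
\begin{enumerate}[label=(\roman*)]
\item For every such $i$ and $k$, a variable $U_{i,k}$ with $|U_{i,k}|\le2R$. It is uniform if $M_{i,k}=1$, and its probabilities are proportional to $\exp(-\beta\tau_ku^2/R)$ otherwise.
\item For every active chain $c$ of length $k$, a variable $X_c$ with $|X_c|\le s\tau_k+20$ and probabilities proportional to $\exp(-\beta x^2)$. For inactive chains, put $X_c\coloneqq0$.
\end{enumerate}
A \emph{configuration} $\omega$ is the collection of all marks and variables, and $p(\omega)$ is its probability. The reference is
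\[
Z(\cH)\coloneqq\sum_{i,k}U_{i,k}\,e_i+\sum_cX_c\,u_c\in\Z^I .
\]
\end{definition}

Let $\cE$ be the event that, for all $i$ and $k$, at most $m_k$ coordinates in $N(i)$ carry the mark of level $k$.

\begin{lemma}[Size and monotonicity]\label{lem:size}
Put $Z\coloneqq Z(\cH)$. There is $H_0=C_sR$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\P(\cE^c)\le e^{-20L}$.
\item On $\cE$, for all $i$ and $0\le j<k\le s$, at most $2^kR/\tau_k$ chains of length $k$ have $i_j=i$ and $M_{i_l,l}=1$ for all $l\ne j$.
\item $\norm Z_\infty\le H_0$ on $\cE$, and $\norm Z_\infty\le e^{2L}$ always.
\item For nonzero $w\in\R^I$ and $a>0$, \ $\P(|\inp wZ|>a,\ \cE)\le2\exp\big(-a^2/(2sH_0^2\norm w_2^2)\big)$.
\item If $\cH'\subseteq\cH$, then $\E\psi(Z(\cH'))\le\E\psi(Z)$ for every convex function $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:parameters} and \eqref{eq:neighborhood}, $|N(i)|\,\epsilon_k\le e^{-\beta\tau_kR/4}$. So the condition for given $i$ and $k$ fails with probability at most $e^{-\beta m_k\tau_kR/4}\le e^{-22L}$. There are at most $s^2T\le e^{2L}$ conditions.

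(ii) All coordinates of such a chain lie in $N(i)$. There are at most $\prod_{l<k,\,l\ne j}m_l\le m_k/m=R/\tau_k$ choices for them, and at most $2^k$ choices for the signs.

(iii) Call the \emph{load} of $i$ the sum of the bounds on the variables $U_{i,k}$ and on the variables $X_c$ of the active chains containing $i$. By (ii), on $\cE$ the load is at most
\[
2sR+\sum_{k=1}^sk\,2^k\frac R{\tau_k}(s\tau_k+20)\le H_0 .
\]
There are at most $s\cdot s!\,T$ chains in total, and $R\le A\sqrt L+1$. This gives the second bound.

(iv) Fix marks in $\cE$. Then $Z$ is a sum of independent symmetric variables $\xi_b$, with $|\xi_b|\le a_b$, times sign vectors $u_b$ with at most $s$ nonzero entries. By the Cauchy--Schwarz inequality and the bound on the loads,
\[
\sum_ba_b^2\inp w{u_b}^2\le s\sum_iw_i^2\sum_{b:\,u_b(i)\ne0}a_b^2\le sH_0^2\norm w_2^2 .
\]
Now apply Hoeffding's inequality.

(v) A configuration for $\cH$ contains one for $\cH'$, with the correct law. Given this part and all marks, the remaining variables have mean zero. Apply Jensen's inequality.
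\end{proof}

\subsection{The reference is spread}

\begin{lemma}[Spreadness]\label{lem:spread}
For every $v\in\cH$, the vector $Z=Z(\cH)$ is $2e^{-20L}$-spread along $v$.
\end{lemma}

\begin{proof}
\emph{Step 1: shifts.}
Given the marks, we build a chain from $v$ greedily, using a fixed order on $I$. Start with $k=0$. As long as some unused coordinate of $\supp v$ carries the mark of level $k$, let $i_k$ be the first one, put $\sigma_k\coloneqq v(i_k)$, and increase $k$ by one. We end with an active chain $c$ of length $k\le s$, or with $k=0$. Let $F$ be the set of unused coordinates of $\supp v$. If $F\ne\emptyset$, then $k<s$ and $M_{i,k}=0$ for all $i\in F$. If $k=0$, the terms involving $X_c$ below are omitted.

For $h\in\Z$, let $\omega^h$ arise from $\omega$ by adding $h$ to $X_c$ and $hv(i)$ to $U_{i,k}$ for every $i\in F$. This adds $hv$ to $Z$ and does not change the marks, so it does not change $c$, $k$ or $F$. Hence the sets $\{\omega^h:h\in\Z\}$, restricted to configurations of positive probability, form a partition. We call its classes \emph{orbits}. We call $\omega$ \emph{cold} if $|U_{i,k}|\le R$ for all $i\in F$, and \emph{hot} otherwise.

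\emph{Step 2: cold configurations.}
Whenever $\omega^h$ stays within the ranges of the variables,
\[
\frac{p(\omega^h)}{p(\omega)}=\exp(-2\beta gh-\beta\kappa h^2),\qquad g\coloneqq X_c+\frac{\tau_k}R\sum_{i\in F}v(i)U_{i,k},
\]
where $\kappa\coloneqq\mathbf 1\{k\ge1\}+|F|\tau_k/R\le s$. Let $\omega$ be cold, choose $\sigma\in\{\pm1\}$ with $\sigma g\le0$, and consider $h=\sigma,2\sigma,\dots,20\sigma$.

These twenty shifts stay within the ranges. For the variables $U_{i,k}$, this holds because $R\ge20$. For $X_c$, it is clear if $|X_c|\le s\tau_k$. Otherwise $g$ has the sign of $X_c$, because $|g-X_c|\le s\tau_k$, and so $|X_c+h|\le\max\{|X_c|,20\}$.

Each of the twenty ratios is at least $e^{-400\beta s}=e^{-1/2}>\frac12$. Thus the orbit of $\omega$ has probability at least $10\,p(\omega)$. Distinct configurations with $Z=z$ lie in distinct orbits, and on these orbits $Z\in z+\Z v$. Therefore
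\begin{equation}\label{eq:cold}
\P(Z=z,\ \text{cold})\le\tfrac1{10}\,\P(Z\in z+\Z v).
\end{equation}

\emph{Step 3: hot configurations.}
Let $\omega\in\cE$ be hot, and let $i$ be the first coordinate of $F$ with $|U_{i,k}|>R$. Obtain $\omega^*$ by changing $M_{i,k}$ from $0$ to $1$ and keeping the values of all variables. The chains that become active keep the value zero, so $\omega^*$ has the same value of $Z$.

By Lemma~\ref{lem:size}(ii), at most $2^{s+1}R$ chains become active. Each of them takes the value zero with probability at least $1/Q$, where $Q\coloneqq\sum_{x\in\Z}e^{-\beta x^2}$ depends only on $s$. The given value of $U_{i,k}$ has probability at most $e^{-\beta\tau_kR}$ without the mark, and probability $1/(4R+1)$ with it. Hence
\[
\frac{p(\omega)}{p(\omega^*)}\le\frac{(4R+1)\,e^{-\beta\tau_kR}\,Q^{2^{s+1}R}}{\epsilon_k}\le\Big(5\,Q^{2^{s+1}}e^{-\beta A_0/2}\Big)^R\le\frac1{2s^2},
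\]
if $A_0$ is large enough. The configuration $\omega$ is determined by $\omega^*$ and the pair $(i,k)$, and there are at most $s^2$ such pairs. So
\begin{equation}\label{eq:hot}
\P(Z=z,\ \text{hot},\ \cE)\le\tfrac12\,\P(Z=z).
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{eq:cold} and \eqref{eq:hot},
\[
\P(Z=z)\le\tfrac15\,\P(Z\in z+\Z v)+2\,\P(Z=z,\ \cE^c).
\]
Summing the last term over $z$ and using Lemma~\ref{lem:size}(i) proves \eqref{eq:spread}.
\end{proof}

\subsection{The algorithm}

\begin{proposition}[Small neighborhoods]\label{prop:local}
There is a randomized online algorithm with $\P(D_T>C_s\rho(\ell))\le e^{-L}$ on every input whose nonzero vectors satisfy \eqref{eq:neighborhood}.
\end{proposition}

\begin{proof}
Let $\cH_t$ be the set of nonzero vectors among $v_1,\dots,v_t$, and put $W_t\coloneqq4Z(\cH_t)$. If $v_t=0$, the first condition in \eqref{eq:transfer} is trivial. Otherwise, we apply Lemma~\ref{lem:size}(v) to the convex function $\Psi_{v_t}\phi$, and then Lemmas~\ref{lem:step} and~\ref{lem:spread} with $\Pi$ the identity and $\theta=0$:
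\[
\E\,\Psi_{v_t}\phi(W_{t-1})\le\E\,\Psi_{v_t}\phi(W_t)\le\E\,\phi(W_t)+6Te^{-20L}.
\]
By Lemma~\ref{lem:size}(i) and (iii), $\E(\norm{W_t}_\infty-4H_0)_+\le4e^{-18L}$. So Proposition~\ref{prop:transfer} applies with $H=4H_0$ and $\varepsilon=e^{-15L}$.
\end{proof}

\section{Upper bounds for small codegree}\label{sec:codegree}

We keep the parameters of Section~\ref{sec:local} and put
\[
B\coloneqq\lceil e^\ell\rceil,\qquad G\coloneqq\lceil L/\ell\rceil,\qquad K_g\coloneqq B^{5+g}\quad(0\le g\le G).
\]
Since $\ell\ge L^{2/3}$ and $L\ge L_0$, we have
\begin{equation}\label{eq:generations}
K_G\ge T,\qquad G\le L^{1/3}+1\le R,\qquad s^G\le\sqrt B,\qquad sK_0\le e^{6\ell}.
\end{equation}
In Sections~\ref{sec:blocks}--\ref{sec:codegreealg}, the input has codegree at most $B$.

\subsection{Blocks, balances and shifts}\label{sec:blocks}

For each coordinate $i$ and each \emph{generation} $g$, cut the arrivals touching $i$ into consecutive \emph{$g$-blocks} of $K_g$ arrivals. A block is specified by its coordinate, its generation and its serial number. For $i\in\supp v_t$, let $b_g(t,i)$ be the $g$-block of $i$ that contains the arrival $t$. We write $b^-$ for the block preceding $b$.

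Let $I\coloneqq[n]\times[T]$ index the $0$-blocks, and lift the arrivals to
\[
w_t\coloneqq\sum_{i\in\supp v_t}v_t(i)\,e_{b_0(t,i)}\in\{-1,0,1\}^I .
\]
Each $0$-block contains at most $K_0$ arrivals. So the lifted vectors satisfy \eqref{eq:neighborhood}, by \eqref{eq:generations}.

Given $y\in\R^I$, we assign a \emph{balance} $r_b$ to every block. For a $0$-block, put $r_b\coloneqq y_b$. For a $(g+1)$-block $b$ of coordinate $j$, the balance at time $t$ is
\begin{equation}\label{eq:balance}
r_b\coloneqq-\frac1{K_g}\sum_{u\in b,\ u\le t}\ \sum_{i\in\supp v_u\setminus\{j\}}v_u(i)\,v_u(j)\,r_{b_g(u,i)^-},
\end{equation}
where a nonexistent predecessor has balance zero. The blocks on the right were completed before time $u$, so their balances are already final. Define linear maps $\theta_t:\R^I\to\R$ and $\Pi_t:\R^I\to\R^n$ by
\begin{gather}
\theta_t(y)\coloneqq-\sum_{g<G}\frac1{K_g}\sum_{i\in\supp v_t}v_t(i)\,r_{b_g(t,i)^-},\label{eq:shift}\\
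(\Pi_0y)(j)\coloneqq\sum_{\text{$0$-blocks $b$ of $j$}}y_b,\qquad\Pi_ty\coloneqq\Pi_{t-1}y+\theta_t(y)\,v_t .\notag
\end{gather}
Both are determined by $v_1,\dots,v_t$. By induction on $g$, the value $\theta_u(y)$ depends only on the entries of $y$ at $0$-blocks completed before time $u$. For $u\le t$, the vector $w_t$ vanishes at these blocks. Hence
\begin{equation}\label{eq:lift}
\theta_t(w_t)=0,\qquad\Pi_{t-1}w_t=v_t .
\end{equation}

\begin{lemma}[Cancellation]\label{lem:cancel}
Suppose that $y$ vanishes at the $0$-blocks that have not begun by time $t$. Let $r^*$ be the largest absolute balance at time $t$ among the blocks of generations $1,\dots,G$. Then
\[
\norm{\Pi_ty}_\infty\le2\norm y_\infty+2Gr^*,\qquad|\theta_t(y)|\le\frac s{K_0}\big(\norm y_\infty+Gr^*\big).
\]
\end{lemma}

\begin{proof}
The second bound is immediate from \eqref{eq:shift}. For the first, fix $j$, and let $\Sigma_g$ be the sum of the balances of the $g$-blocks of $j$ at time $t$. Thus $(\Pi_0y)(j)=\Sigma_0$.

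Expand $\sum_{u\le t}\theta_u(y)v_u(j)$ by \eqref{eq:shift}. In generation $g$, the terms with $i\ne j$ add up to $\Sigma_{g+1}$, by \eqref{eq:balance}. The terms with $i=j$ add up to $-\Sigma_g'$, where
\[
\Sigma_g'\coloneqq\frac1{K_g}\sum_{u\le t,\ j\in\supp v_u}r_{b_g(u,j)^-}.
\]
Therefore $(\Pi_ty)(j)=\sum_{g<G}(\Sigma_g-\Sigma_g')+\Sigma_G$.

A block whose successor is complete appears in both $\Sigma_g$ and $\Sigma_g'$ with coefficient one. So $\Sigma_g-\Sigma_g'$ involves only the last two $g$-blocks of $j$ that have begun, with coefficients in $[0,1]$. Finally, $\Sigma_G$ consists of at most one balance, since $K_G\ge T$.
\end{proof}

\subsection{Dilution}

The next lemma is the only place where the codegree enters.

\begin{lemma}[Dilution]\label{lem:dilution}
At every time, the balance of a block of generation at least one has the form $\inp wy$, where $w$ depends only on the input and $\norm w_2\le1/B$.
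\end{lemma}

\begin{proof}
Fix the time. By \eqref{eq:balance}, the vector of balances of generation $g+1$ is obtained from that of generation $g$ by a matrix $\Gamma_g$ with the following three properties.
\begin{itemize}
\item The absolute row sums are at most $sK_{g+1}/K_g=sB$, since a row collects at most $s$ terms from each of $K_{g+1}$ arrivals.
\item The absolute column sums are at most $s$, since a block is used only by the $K_g$ arrivals of its successor.
\item The entries are at most $B/K_g$ in absolute value, since all arrivals that contribute to one entry touch the same two coordinates.
\end{itemize}
By Schur's test, the operator norm of $\Gamma_g$ on $\ell_2$ is at most $s\sqrt B$. Moreover, each row of $\Gamma_g$ has squared Euclidean norm at most $sB\cdot B/K_g$. For $g<G$, each row of $\Gamma_g\Gamma_{g-1}\cdots\Gamma_0$ therefore has norm at most
\[
\Big(\frac{sB^2}{B^{5+g}}\Big)^{1/2}\big(s\sqrt B\big)^g\le s^GB^{-3/2}\le\frac1B,
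\]
by \eqref{eq:generations}.
\end{proof}

\subsection{The algorithm}\label{sec:codegreealg}

\begin{proposition}[Small codegree]\label{prop:codegree}
There is a randomized online algorithm with $\P(D_T>C_s\rho(\ell))\le e^{-L}$ on every input of codegree at most $\lceil e^\ell\rceil$.
\end{proposition}

\begin{proof}
Let $\cH_t$ be the set of nonzero vectors among $w_1,\dots,w_t$, and put
\[
Y_t\coloneqq4Z(\cH_t),\qquad W_t\coloneqq\Pi_tY_t .
\]
The law of $W_t$ depends only on $v_1,\dots,v_t$, and $Y_t$ vanishes at the blocks that have not begun by time $t$.

\emph{Size.}
Consider the balances for $y=Y_t$ at time $t$. At most $sTG$ blocks of positive generation have begun. By Lemmas~\ref{lem:dilution} and~\ref{lem:size}(iv), the probability that $\cE$ holds and one of their balances exceeds one in absolute value is at most
\[
2sTG\exp\Big(-\frac{B^2}{32sH_0^2}\Big)\le e^{-20L}.
\]
Here we used $B\ge\exp(L^{2/3})$ and $H_0\le C_s\sqrt L$. So, outside an event of probability $2e^{-20L}$, we have $\norm{Y_t}_\infty\le4H_0$ and $r^*\le1$. Lemma~\ref{lem:cancel} then gives
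\[
\norm{W_t}_\infty\le H\coloneqq8H_0+2G\le C_sR,\qquad|\theta_t(Y_t)|\le\frac s{K_0}(4H_0+G)\le\frac12 .
\]
On the exceptional event, every balance is at most $\norm{Y_t}_2\le4e^{2L}\sqrt{sT}$ in absolute value. By Lemma~\ref{lem:cancel} again, both $\norm{W_t}_\infty$ and $|\theta_t(Y_t)|$ are then at most $e^{3L}$. In particular, $\E(\norm{W_t}_\infty-H)_+\le2e^{-17L}$.

\emph{One step.}
If $v_t=0$, the first condition in \eqref{eq:transfer} is trivial. Otherwise we apply Lemma~\ref{lem:size}(v), and then Lemma~\ref{lem:step} with $w=w_t$, $\Pi=\Pi_{t-1}$ and $\theta=\theta_t$. Its hypotheses hold by \eqref{eq:lift} and Lemma~\ref{lem:spread}. We obtain
\[
\E\,\Psi_{v_t}\phi(W_{t-1})\le\E\,\Psi_{v_t}\phi(\Pi_{t-1}Y_t)\le\E\,\phi(W_t)+6Te^{-20L}+10Te^{-17L}.
\]
Thus Proposition~\ref{prop:transfer} applies with $\varepsilon=e^{-15L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

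Replacing $L$ by $\max\{2L,L_0\}$ changes \eqref{eq:main} only by a factor depending on $s$. So we may assume that $L\ge L_0$, $T\le e^L$ and $e^{-L/2}\le\delta$.

\emph{Phases.}
Put $\ell_j\coloneqq\min\{2^j\ell_0,L\}$ and $B_j\coloneqq\lceil e^{\ell_j}\rceil$ for $j\ge0$. The arrival $t$ belongs to \emph{phase} $j$ if $j$ is the least index for which $v_1,\dots,v_t$ is $B_j$-tame. Such an index exists and is at most $\lceil\log_2L\rceil$, since every input is $\lceil e^L\rceil$-tame.

Split phase $j$ into its $B_j$-heavy arrivals and its other arrivals. Regard each part as an input of length $T$, by replacing all remaining arrivals with zero. The first part has neighborhoods of size at most $B_j\le e^{6\ell_j}$. The second part has codegree at most $B_j$, because only the first $B_j$ arrivals touching a given pair can fail to be heavy. Both parts are computed online and depend only on the input. We sign them with the algorithms of Propositions~\ref{prop:local} and~\ref{prop:codegree}, respectively, for $\ell=\ell_j$.

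\emph{Conclusion.}
All these runs succeed except with probability $2(\log_2L+2)e^{-L}\le\delta$. Let $j^*$ be the last phase that occurs. Either $j^*=0$, or $B_{j^*-1}<\Delta$ and hence $\ell_{j^*}\le2\log\Delta$. Since $\rho(2\ell)=2^{2^{1-s}}\rho(\ell)$, the triangle inequality gives
\[
D_T\le C_s\sum_{j\le j^*}\rho(\ell_j)\le C_s\,\rho(\ell_{j^*})\le C_s\bigg(L^{\alpha_s}+\sqrt L\,\Big(\frac{\log\Delta}L\Big)^{2^{1-s}}\bigg).\qquad\qed
\]

\section{Corollaries}\label{sec:cor}

Since $\ell_0\ge L^{2/3}$, the right side of \eqref{eq:main} is $O_s(L^{\alpha_s})$ whenever $\log\Delta=O(L^{2/3})$.

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Let $T\ge2$, and apply Theorem~\ref{thm:main}(a) with $\delta=1/T$. As $D_T\le T$ always, the failure event contributes at most one to $\E D_T$. All three upper bounds now follow from \eqref{eq:congestion}. The lower bounds follow from Theorem~\ref{thm:main}(b) for large $T$, and from a single nonzero arrival for bounded $T$.
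\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
(a) The adaptive game is finite and has perfect information. So, for every $H$, either a deterministic algorithm guarantees $D_T\le H$, or the adversary has a strategy that forces $D_T>H$.

In the second case, run this strategy against $T$ uniformly guessed signs. This produces a random input on which every online algorithm has $D_T>H$ with probability at least $2^{-T}$. Now apply Theorem~\ref{thm:main}(a) with $\delta=2^{-T-1}$. Then $L\asymp T$, and $\log\Delta\le\log(2T)=O(L^{2/3})$ by \eqref{eq:congestion}. So the second case is possible only if $H\le C_sT^{\alpha_s}$. Optimality follows from Theorem~\ref{thm:forcing} with $H\asymp_sT^{\alpha_s}$.

(b) Condition on the arrivals and use the upper bound of Corollary~\ref{cor:optimal}(a), whose proof does not use the restriction $\log T\le n^2$.
\end{proof}

\section{Open questions and a conjecture}\label{sec:open}

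\paragraph{Large congestion.}
The simplest inputs on which \eqref{eq:main} gives no improvement contain a pair of coordinates that arrives together with $T^{\Omega(1)}$ different third coordinates. Such a pair defeats Lemma~\ref{lem:dilution}, since the spill from one of its coordinates lands entirely on the other. It also violates \eqref{eq:neighborhood}. We believe that this is a limitation of the proof. For edges, Lei's theorem \cite{Lei26} shows that the congestion plays no role.

\begin{conjecture}[No congestion term]
For every fixed $s\ge3$, $\obl(n,s,T)=O_s((\log T)^{\alpha_s})$ uniformly in $n$.
\end{conjecture}

Even a bound $o(\sqrt{\log T})$ for all inputs with $s=3$ is open.

\paragraph{Efficiency.}
The reference law is explicit and easy to sample, but Proposition~\ref{prop:transfer} is not constructive. For product laws, coupled Metropolis walks give fast algorithms \cite{AA26,AT26}.

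\begin{question}[Efficient algorithms]
Can the bound \eqref{eq:main} be attained in polynomial time?
\end{question}

\end{document}
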